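\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\oAl}{\overline{A[\ell]}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Bounding nonsurjective primes in dimensions $2$ and $3$]{Unconditional bounds for the nonsurjective primes of abelian surfaces and threefolds}
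\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A/\qq$ be a principally polarized abelian surface of conductor $N$ with geometric endomorphism ring $\zz$. We prove unconditionally that every prime $\ell$ at which the Galois representation on $A[\ell]$ is not surjective satisfies $\ell\ll 2^{\sqrt N/2}$, and that the product of these primes is $\ll 2^{\tau(N)\sqrt N/2}$, where $\tau$ is the divisor function. The earlier bound $\exp(N^{1/2+\epsilon})$ of Banwait, Brumer, Kim, Klagsbrun, Mayle, Srinivasan and Vogt requires the Generalized Riemann Hypothesis. When $N$ is prime we bound the product by a power of $N$, and under that hypothesis by a power of $\log N$. We also give conductor bounds for abelian threefolds and, in every dimension, polynomial bounds for all nonsurjective primes except those of a single type.
\end{abstract}

\maketitle

\section{Introduction}

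Let $A/\qq$ be a principally polarized abelian variety of dimension $g\ge2$ and conductor $N$, for instance the Jacobian of a curve of genus $g$. Following \cite{BBK}, we call $A$ \defi{typical} if $\End(A_{\overline\qq})=\zz$. For each prime $\ell$, the group $G_\qq=\Gal(\overline\qq/\qq)$ acts on $A[\ell]$ by similitudes of the Weil pairing, which gives a representation
\[
\rho_{A,\ell}\colon G_\qq\to\GSp_{2g}(\ff_\ell).
\]
The prime $\ell$ is \defi{nonsurjective} if this map is not onto. Serre \cite{SerreV} showed that if $A$ is typical and $g$ is $2$, $6$ or odd, then every $\ell$-adic image of Galois is open in $\GSp_{2g}(\zz_\ell)$ and only finitely many primes are nonsurjective. Our aim is to bound these primes effectively in terms of $N$ alone.

For an elliptic curve without complex multiplication, the nonsurjective primes are bounded by a power of $N$, by Kraus \cite{Kraus} and Cojocaru \cite{Cojocaru}. Under the Generalized Riemann Hypothesis (GRH) they are bounded by a power of $\log N$, by Serre \cite{Serre81}.

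In higher dimension, Lombardo \cite{Lombardo}, Bisatt and Lombardo \cite{BL}, and Zywina \cite{Zywina} obtained bounds that involve the Faltings height of $A$. To our knowledge this height has no effective bound in terms of $N$. Dieulefait \cite{Dieulefait} gave a method for surfaces that uses only $N$ and characteristic polynomials of Frobenius, and there are analogues for threefolds in \cite{ALS, BL}. Banwait, Brumer, Kim, Klagsbrun, Mayle, Srinivasan and Vogt developed Dieulefait's method into a practical algorithm \cite[Theorem 1.1]{BBK}. From its analysis they deduced that, under GRH, a typical genus $2$ Jacobian satisfies
\begin{equation}\label{E:old}
\prod_{\ell\text{ nonsurjective}}\ell\ll\exp(N^{1/2+\epsilon})
\end{equation}
\cite[Theorem 1.2]{BBK}. We know of no better bound in terms of the conductor, of no unconditional one, and of none for $g\geq3$.

Our main result removes GRH from \eqref{E:old}, removes the $\epsilon$ from the resulting bound on the largest nonsurjective prime, and extends to dimension three. Let $\tau(N)\ll_\epsilon N^\epsilon$ be the number of divisors of $N$.

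\begin{thm}\label{T:main}
Let $A/\qq$ be a typical principally polarized abelian variety of dimension $g$ and conductor $N$.
\begin{enumerate}[\upshape (1)]
\item If $g=2$, then every nonsurjective prime satisfies $\ell\ll 2^{\sqrt N/2}$, and
\[
\prod_{\ell\text{ nonsurjective}}\ell\ll 2^{\tau(N)\sqrt N/2}.
\]
\item If $g=3$, then every nonsurjective prime satisfies $\ell\ll 2^{3N/4}$, and
\[
\prod_{\ell\text{ nonsurjective}}\ell\ll\exp(cN\log\log 3N).
\]
\end{enumerate}
The constant $c$ and the implied constants are absolute and effectively computable.
\end{thm}

Only one kind of prime forces these bounds to be exponential. Put $\oAl=A[\ell]\otimes\overline\ff_\ell$, and call $\ell$ \defi{endoscopic} if $\oAl$ is an orthogonal direct sum of two or more irreducible subrepresentations. Say that $A$ has \defi{full monodromy} if its $2$-adic image of Galois is Zariski dense in $\GSp_{2g}$. By Serre's theorem this holds for the varieties in Theorem~\ref{T:main}.

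\begin{thm}\label{T:allg}
Let $A/\qq$ be a principally polarized abelian variety of dimension $g\ge2$ and conductor $N$ with full monodromy. Every nonsurjective prime $\ell$ that is not endoscopic satisfies $\ell\ll N^c$, and under GRH it satisfies $\ell\ll(\log 2N)^c$. The constants are effectively computable and depend only on $g$.
\end{thm}

For surfaces, the endoscopic primes are controlled by the way $N$ factors. Let $\delta(N)$ be the largest divisor of $N$ that does not exceed $\sqrt N$.

\begin{thm}\label{T:delta}
Let $A/\qq$ be a typical principally polarized abelian surface of conductor $N$. Every nonsurjective prime satisfies
\[
\ell\ll\max\{N^c,\,2^{\delta(N)/2}\},\quad\text{and under GRH}\quad
\ell\ll\max\{(\log 2N)^c,\,2^{\delta(N)/2}\}.
\]
If $N$ is prime, then the product of all nonsurjective primes is $\ll N^c$, and under GRH it is $\ll(\log N)^c$. The constants are absolute and effectively computable.
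\end{thm}

The proofs also say in advance, without GRH, how many Frobenius elements one has to sample. This gives the following quantitative form of \cite[Theorem 1.1(1)]{BBK}, valid for threefolds as well.

\begin{thm}\label{T:algo}
Let $A$ be as in Theorem~\ref{T:main}, with $g\in\{2,3\}$. There is an effectively computable absolute constant $c$ with the following property. Given $N$ and the characteristic polynomials of Frobenius at the good primes $p\le(2N)^c$, Algorithm~\ref{A:list} returns a nonzero integer divisible by every nonsurjective prime, in time polynomial in $N$.
\end{thm}

In \cite{BBK}, auxiliary primes are found by applying the Chebotarev density theorem to $\qq(A[q])$, where $q$ is the least surjective prime. The degree of this field grows with $q$, and GRH is what keeps the resulting loss under control. We work instead in fields of bounded degree cut out of $2$-adic representations (Lemma~\ref{L:cheb}). The device is a variant of the Faltings--Serre method, which Mayle and Wang \cite{MW} and Chen and Swidinsky \cite{CS} applied to open image theorems under GRH. It yields one Frobenius element whose eigenvalues satisfy no small multiplicative relation. The use of such an element goes back to \cite{SerreV} and is central in \cite{BL, Zywina}.

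For endoscopic primes we follow Dieulefait and use modularity. Two further points then arise. We need a small prime that distinguishes $A$ from a given newform, although the coefficient field of that form may have large degree (Proposition~\ref{P:oneform}). We also need a very small prime that does this for nearly all newforms at once. For the latter we sort the newforms using a bound on the multiplicity of a Hecke eigenvalue, as Pasten \cite{Pasten} does in his work on Szpiro's conjecture.

\begin{rem}
The statement one would most like is the exact analogue of the bounds for elliptic curves, that is, Theorem~\ref{T:delta} without the term $2^{\delta(N)/2}$. We prove it when $N$ is prime, and for the non-endoscopic primes when $N$ is arbitrary. We do not prove it in general, and we do not lower the exponent $1/2$ in \eqref{E:old} when $N$ is, say, a product of two primes of similar size. The difficulty is that the stabilizer of an orthogonal decomposition contains a maximal torus of $\GSp_{2g}$. No polynomial identity among Frobenius eigenvalues can therefore detect an endoscopic prime.
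\end{rem}

\subsection*{Outline of this paper}
Section~\ref{S:prelim} collects what we need about Frobenius elements, inertia, the Chebotarev density theorem and Hecke eigenvalues. Section~\ref{S:nonendo} treats the primes that are not endoscopic and proves Theorem~\ref{T:allg}. Section~\ref{S:endo} treats the endoscopic primes. Theorems~\ref{T:main}, \ref{T:delta} and \ref{T:algo} are deduced in Section~\ref{S:bounds}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
From now on $A/\qq$ is a principally polarized abelian variety of dimension $g\ge2$ and conductor $N$ with full monodromy. We write $\rho_{A,2^\infty}$ for the representation on $T_2A$, and $\cyc_\ell$ for the mod $\ell$ cyclotomic character. A prime is \defi{good} if it does not divide $N$. The similitude character of $\GSp_{2g}$ is denoted $\mu$, so that $\mu\circ\rho_{A,\ell}=\cyc_\ell$.

The letter $c$ denotes a positive constant that may change from one occurrence to the next. Unless we indicate otherwise, all constants, including implied ones, are effectively computable and depend only on $g$. To treat the conditional and unconditional bounds together we make a convention:
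\begin{quote}
every statement involving $B$ holds unconditionally with $B=2N$, and holds under GRH with $B=\log(8N)$.
\end{quote}
In both cases $B\ge2$, so constant factors can be absorbed into $B^c$.

By Jordan's theorem, a finite subgroup of $\GL_{2g}(\overline\ff_\ell)$ of order prime to $\ell$ has an abelian normal subgroup of index at most some $J=J(g)$. We put
\[
m=J!\cdot(2g)!\cdot|\GL_{2g}(\zz/12\zz)|.
\]

\subsection{Characteristic polynomials of Frobenius}
The eigenvalues of $s\in\GSp_{2g}$ fall into $g$ pairs with product $\mu(s)$. Hence its characteristic polynomial has the form
\[
P_s(t)=t^gQ_s\bigl(t+\mu(s)/t\bigr),
\]
where $Q_s$ is monic of degree $g$ and its coefficients are integral polynomials in the entries of $s$.

For every prime $p$, good or not, fix an element $\Frob_p$ of a decomposition group at $p$ that induces $x\mapsto x^p$ on the residue field.

\begin{thm}[Weil; Grothendieck {\cite[Expos\'e IX, \S4]{SGA7}}]
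For $\ell\ne p$, the characteristic polynomial $P_p(t)$ of $\Frob_p$ on $T_\ell A$ lies in $\zz[t]$ and is independent of $\ell$. Its complex roots have absolute value $1$, $\sqrt p$ or $p$. If $p$ is good, they all have absolute value $\sqrt p$.
\end{thm}

We write $a_p$ for the trace of $\Frob_p$ and define $Q_p\in\zz[x]$ by $P_p(t)=t^gQ_p(t+p/t)$. The roots of $Q_p$ have absolute value at most $p+1$, so
\begin{equation}\label{E:Qsize}
|Q_p(x)|\le(1+\sqrt p)^{2g}\qquad\text{whenever }|x|\le2\sqrt p.
\end{equation}

\subsection{Image of inertia}
Both parts of the next lemma are known in essence; see \cite{LV} for the first and \cite[\S2]{ALS} for the second. We include a proof because we need the first part at primes of bad reduction too.

\begin{lem}\label{L:inertia}
Let $\ell>2gm+1$.
\begin{enumerate}[\upshape (1)]
\item If $W$ is a subrepresentation of $\oAl$, then $(\det W)^m=\cyc_\ell^y$ for some integer $0\le y\le2gm$.
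\item Suppose that $\ell$ is good and that $\oAl$ is a direct sum of nonzero subspaces permuted by $G_\qq$. Then an inertia group $I_\ell$ at $\ell$ stabilizes each of them.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following fact about integers $u_i$ with $|u_i|\le\ell-2$:
\begin{equation}\label{E:digits}
\sum_{i=0}^{n-1}u_i\ell^i\equiv0\pmod{\ell^n-1}\quad\Longrightarrow\quad u_0=\dots=u_{n-1}=0.
\end{equation}
Indeed, the sum has absolute value less than $\ell^n-1$, so it is zero, and then each $u_i$ in turn is divisible by $\ell$.

Take $n=(2g)!$. Suppose that $A$ is semistable over an extension of $\qq_\ell$ with ramification index $e$ and inertia group $I$, and let $\psi$ be a fundamental character of $I$ of level $n$. By Raynaud \cite[Corollaire 3.4.4]{Raynaud}, together with Grothendieck's description of $A[\ell]$ as an extension of an unramified module by a finite flat one \cite[Expos\'e IX]{SGA7}, every character of $I$ occurring in $\oAl$ has the form
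\begin{equation}\label{E:raynaud}
\psi^{\sum_{i<n}d_i\ell^i},\qquad 0\le d_i\le e.
\end{equation}

(1) The variety $A$ is semistable over the Galois extension $K=\qq(A[12])$, whose degree divides $m$ \cite[Expos\'e IX, Proposition 4.7]{SGA7}. Let $I\subseteq I_\ell$ and $e\mid m$ be the inertia group and the ramification index of $K$ at a place above $\ell$. By \eqref{E:raynaud}, on $I$ we have $\det W=\psi^{\sum d_i\ell^i}$ with $0\le d_i\le2ge$.

On the other hand, class field theory gives $\det W=\cyc_\ell^x$ on $I_\ell$ for some $x$, and $\cyc_\ell=\psi^{e(1+\ell+\dots+\ell^{n-1})}$ on $I$. Let $y_0\in[0,\ell-2]$ be congruent to $ex$ modulo $\ell-1$. Applying \eqref{E:digits} to $u_i=d_i-y_0$ shows that $y_0\le2ge$. Put $y=y_0m/e$. Then $(\det W)^m\cyc_\ell^{-y}$ is unramified at $\ell$. It is also unramified at each $p\ne\ell$, because the $m$th power of an inertia element at $p$ lies in $G_K$ and so acts unipotently. A character of $G_\qq$ that is unramified at every prime is trivial.

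(2) There are at most $2g<\ell$ summands, so wild inertia stabilizes each one. Choose $\sigma\in I_\ell$ generating the tame quotient of $\rho_{A,\ell}(I_\ell)$, and suppose that it permutes $k\ge2$ of the summands cyclically. Its eigenvalues on their sum are then stable under multiplication by the $k$th roots of unity. Hence two characters of $I_\ell$ occurring in $\oAl$ have a ratio of order exactly $k$. By \eqref{E:raynaud} with $e=1$, this ratio is $\psi^{\sum u_i\ell^i}$ with $|u_i|\le1$. Applying \eqref{E:digits} to the integers $ku_i$ shows that the ratio is trivial, a contradiction.
\end{proof}

\subsection{A consequence of the Chebotarev density theorem}
The bound in the next lemma depends neither on the coefficients of the polynomial nor on the index of the image of Galois in any ambient group.

\begin{lem}\label{L:cheb}
Let $n,r\ge1$, and let $E/\qq_2$ have degree at most $n$. Let $\rho$ be a continuous representation of $G_\qq$ over $E$, of dimension at most $n$ and unramified outside $2r$. Let $\Phi\colon G_\qq\to E$ be a class function given by a polynomial of degree at most $n$ in the matrix entries of $\rho$. If $\Phi$ is not identically zero, then $\Phi(\Frob_p)\ne0$ for some prime $p\nmid2r$ with
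\[
p\le(2r)^{c(n)}.
\]
Under GRH one can take $p\le c(n)(\log2r)^2$. Here $c(n)$ is effectively computable and depends only on $n$.
\end{lem}

\begin{proof}
The functions on $G_\qq$ given by polynomials over $E$ of degree at most $n$ in the entries of $\rho$ form an $E$-vector space. Its dimension is bounded in terms of $n$, and it is stable under right translation. Let $\mathcal L$ be its unit ball for the supremum norm. This is a translation-invariant lattice. Let $\varpi$ be a uniformizer of $E$, and let $H$ be the kernel of the action of $G_\qq$ on $\mathcal L/\varpi\mathcal L$. Then $H$ is open and normal, it contains $\ker\rho$, and its index is bounded in terms of $n$.

Scale $\Phi$ to have supremum norm $1$, and choose $\sigma_0$ such that $\Phi(\sigma_0)$ is a unit. For $h\in H$ we have $\Phi(\sigma_0h)\equiv\Phi(\sigma_0)\pmod\varpi$. So $\Phi$ does not vanish on any conjugate of an element of $\sigma_0H$.

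Let $L$ be obtained from the fixed field of $H$ by adjoining $\sqrt{\rad(2r)}$. It is Galois over $\qq$, of degree $n_L$ bounded in terms of $n$, and it ramifies exactly at the primes dividing $2r$. By \cite[Proposition 6]{Serre81}, its absolute discriminant satisfies
\[
\log d_L\le n_L\log(2r)+n_L\log n_L.
\]
Every conjugacy class of $\Gal(L/\qq)$ contains the Frobenius of an unramified prime $p\le2d_L^{c}$, with $c$ absolute and effective \cite[Theorem 1.1]{LMO}. Under GRH one can take $p\le(4\log d_L+2.5n_L+5)^2$ \cite{BS}. Apply this to the class of $\sigma_0$.
\end{proof}

\subsection{Multiplicities of Hecke eigenvalues}
Let $\cF_d$ be the set of normalized newforms $f=\sum a_n(f)e^{2\pi inz}$ of weight $2$ on $\Gamma_0(d)$. It is empty for $d\le10$. For $d\ge11$ put
\[
\Lambda(d)=\frac{\log d}{\log\log d}.
\]
For one Hecke operator, multiplicity bounds of the following kind are due to Murty and Sinha \cite{MS}. We need two operators.

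\begin{lem}\label{L:mult}
Let $d\ge11$, and let $q<q'$ be the two smallest primes not dividing $d$. Then $|\cF_d|\le\varphi(d)/12+O(d^{3/4})$, and for all complex numbers $a,a'$ we have
\begin{align*}
\#\{f\in\cF_d:a_q(f)=a\}&\ll d/\Lambda(d),\\
\#\{f\in\cF_d:a_q(f)=a,\ a_{q'}(f)=a'\}&\ll d/\Lambda(d)^2.
\end{align*}
\end{lem}

\begin{proof}
Let $i(d)$ be the index of $\Gamma_0(d)$ in $\operatorname{SL}_2(\zz)$, and let $\square(n)$ be $1$ or $0$ according as $n$ is or is not a square. For $n$ prime to $d$, the Eichler--Selberg trace formula gives
\[
\tr\bigl(T_n\mid S_2(\Gamma_0(d))\bigr)=\square(n)\,\frac{i(d)}{12}+O\bigl(n^c\,\tau(d)\sqrt d\bigr);
\]
see \cite[\S4]{Serre97} and \cite{MS}. By Atkin--Lehner theory we pass to newforms by convolving with the Dirichlet inverse of $\tau$. This gives
\begin{equation}\label{E:trace}
\sum_{f\in\cF_d}a_n(f)=\square(n)\,\frac{s(d)}{12}+O(n^cd^{3/4}),
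\end{equation}
where $s$ is multiplicative with $s(p)=p-1$, $s(p^2)=p^2-p-1$ and $s(p^k)=p^{k-3}(p-1)(p^2-1)$ for $k\ge3$. Since $0<s(d)\le\varphi(d)$, the case $n=1$ proves the first claim.

For $p\nmid d$ put $x_p(f)=a_p(f)/\sqrt p\in[-2,2]$. Then $a_{p^j}(f)=p^{j/2}X_j(x_p(f))$, where the $X_j$ are the Chebyshev polynomials that are orthonormal for the Sato--Tate measure $\nu$ on $[-2,2]$. The measure
\[
\nu_p=\frac{p+1}{(p^{1/2}+p^{-1/2})^2-x^2}\,\nu\le6\nu
\]
satisfies $\int X_j\,d\nu_p=\square(p^j)p^{-j/2}$ \cite[\S2]{Serre97}. So \eqref{E:trace} gives
\begin{equation}\label{E:trace2}
\sum_{f\in\cF_d}X_j(x_q(f))X_k(x_{q'}(f))=\frac{s(d)}{12}\int X_j\,d\nu_q\int X_k\,d\nu_{q'}+O\bigl((q^jq'^k)^cd^{3/4}\bigr).
\end{equation}

For $x\in[-2,2]$ and an integer $L\ge0$, put $K_{x,L}=\sum_{j\le L}X_j(x)X_j$. The identities $X_0=1$ and $X_j^2-X_{j-1}X_{j+1}=1$ show that
\[
\int K_{x,L}^2\,d\nu=K_{x,L}(x)=\sum_{j\le L}X_j(x)^2\gg L+1.
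\]
Also, $K_{x,L}^2$ is a linear combination of $X_0,\dots,X_{2L}$ with coefficients $\ll(L+1)^5$. Sum the nonnegative quantity $K_{x,L}(x_q(f))^2K_{x',L'}(x_{q'}(f))^2$ over $\cF_d$ using \eqref{E:trace2}, and divide by $K_{x,L}(x)^2K_{x',L'}(x')^2$. We find that the number of $f$ with $x_q(f)=x$ and $x_{q'}(f)=x'$ is
\[
\ll\frac{d}{(L+1)(L'+1)}+(q^Lq'^{L'})^cd^{3/4}.
\]
When $L'=0$ the same bound holds without the condition at $q'$. Since $q'\ll\log d$, we can choose $L$ with $L+1\gg\Lambda(d)$ and $(qq')^{cL}\le d^{1/8}$. Taking $L'=0$ and $L'=L$ gives the two estimates.
\end{proof}

\section{Primes that are not endoscopic}\label{S:nonendo}

In this section we prove Theorem~\ref{T:allg}. An irreducible representation is \defi{imprimitive} if it is a direct sum of two or more nonzero subspaces permuted by the group, and \defi{primitive} otherwise. One auxiliary prime will handle all $\ell$ for which $\oAl$ is reducible or primitive. The imprimitive case needs one more auxiliary prime for each field from which $\oAl$ might be induced.

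\subsection{A general Frobenius element}
Let $T$ be the diagonal torus of $\GSp_{2g}$. Number its weights $\varepsilon_1,\dots,\varepsilon_{2g}$ on the standard representation so that $\varepsilon_i\varepsilon_{i+g}=\mu$ for $i\le g$. The roots of $\GSp_{2g}$ are exactly the ratios $\varepsilon_i/\varepsilon_j$ with $i\ne j$.

Put $h=2gm$, and let $\Xi$ be the set of nontrivial characters of $T$ that can be written as $\prod\varepsilon_i^{e_i}$ with all $|e_i|\le h$. This finite set is stable under the Weyl group. Hence
\[
F=\prod_{\xi\in\Xi}\mu^{2gh}(\xi-1)
\]
extends from $T$ to a nonzero regular class function on $\GSp_{2g}$ over $\qq$. Call an element of $\GSp_{2g}(\overline\ff_\ell)$ \defi{general} if its semisimple part is conjugate to some $t\in T$ with $\xi(t)\ne1$ for all $\xi\in\Xi$. A general element has distinct eigenvalues, so it is itself conjugate to an element of $T$.

We also recall a theorem of Nori \cite[Theorem B]{Nori}. For a subgroup $\Gamma\subseteq\GL_{2g}(\ff_\ell)$, let $\Gamma^+$ be the subgroup generated by the elements $u\in\Gamma$ of order $\ell$. Let $S_\Gamma$ be the connected algebraic group generated by the corresponding one-parameter subgroups $t\mapsto\exp(t\log u)$. Then $\Gamma^+=S_\Gamma(\ff_\ell)^+$ as soon as $\ell$ exceeds a constant $\ell_0=\ell_0(g)$. We take $\ell_0$ to be an integer with $\ell_0\ge2gm+1$.

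\begin{lem}\label{L:general}
There is a good prime $p_1\le B^c$ such that
\[
M_1=\ell_0!\cdot p_1\cdot|F(\rho_{A,2^\infty}(\Frob_{p_1}))|
\]
is a positive integer with $M_1\le B^c$. For every prime $\ell\nmid M_1$, the element $\rho_{A,\ell}(\Frob_{p_1})$ is general.
\end{lem}

\begin{proof}
After multiplication by a power of $\mu$, the function $F$ is a polynomial in the matrix entries. It does not vanish identically on the image of $\rho_{A,2^\infty}$, because $A$ has full monodromy. Lemma~\ref{L:cheb} gives $p_1\nmid2N$ with $p_1\le B^c$ at which its value is nonzero.

This value is computed by evaluating the $\varepsilon_i$ at the suitably ordered roots of $P_{p_1}$. Since $p_1/\alpha$ is a root whenever $\alpha$ is, each factor $p_1^{2gh}(\xi-1)$ is an algebraic integer of absolute value at most $p_1^c$. The product is Galois invariant, so it lies in $\zz$. Reducing the roots modulo a prime above $\ell$ gives the last claim.
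\end{proof}

\subsection{The reducible case}

\begin{prop}\label{P:reducible}
If $\ell\nmid M_1$ and $\oAl$ is reducible, then $\ell$ is endoscopic.
\end{prop}

\begin{proof}
Choose a symplectic basis of $\oAl$ in which $\gamma=\rho_{A,\ell}(\Frob_{p_1})$ lies in $T$. Since $\gamma$ has distinct eigenvalues, any subrepresentation $W$ is the sum of the weight lines indexed by some set $I\subseteq\{1,\dots,2g\}$. By Lemma~\ref{L:inertia}(1), the character
\[
\xi=(\varepsilon_1\varepsilon_{g+1})^{-y}\prod_{i\in I}\varepsilon_i^m
\]
takes the value $1$ at $\gamma$ for some $0\le y\le2gm$. As $\gamma$ is general, $\xi$ must be the trivial character. Restricting it to $T\cap\Sp_{2g}$, we see that $i\in I$ if and only if $i+g\in I$, for each $i\le g$. So every subrepresentation $W$ is nondegenerate, and $\oAl=W\oplus W^\perp$. By induction on the dimension, $\oAl$ is an orthogonal sum of irreducible subrepresentations.
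\end{proof}

\subsection{A group-theoretic criterion}

\begin{prop}\label{P:primitive}
Let $\ell>\ell_0$, and let $\Gamma\subseteq\GSp_{2g}(\ff_\ell)$ act irreducibly and primitively on $V=\overline\ff_\ell^{\,2g}$. If $\Gamma$ contains a general element $\gamma$, then $\Gamma\supseteq\Sp_{2g}(\ff_\ell)$.
\end{prop}

\begin{proof}
We work over $\overline\ff_\ell$, in a symplectic basis for which $\gamma\in T$. By Clifford's theorem and primitivity, an abelian normal subgroup of $\Gamma$ consists of scalars. If $|\Gamma|$ were prime to $\ell$, Jordan's theorem would therefore make $\gamma^m$ scalar. This is impossible, since $(\varepsilon_1/\varepsilon_2)^m\in\Xi$. Hence $\Gamma$ has an element of order $\ell$, and the Lie algebra $\mathfrak s\subseteq\mathfrak{sp}_{2g}$ of $S_\Gamma$ is nonzero. It is stable under conjugation by $\Gamma$.

The set $\Xi$ contains every root and every ratio of two distinct roots. So the eigenspaces of $\gamma$ on $\mathfrak{sp}_{2g}$ are the Cartan subalgebra and the individual root spaces. Every $\gamma$-stable subspace is thus $T$-stable. Let $H$ be the stabilizer of $\mathfrak s$ in $\GSp_{2g}$, with its reduced structure. We have shown that $H$ contains both $\Gamma$ and $T$.

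The identity component $H^\circ$ is normal in $H$, so $V$ is a semisimple $H^\circ$-module. It is isotypic because $\Gamma$ is primitive. It is multiplicity free because $H^\circ\supseteq T$. Thus $H^\circ$ acts irreducibly, and in particular it is reductive. It is generated by $T$ and the root subgroups for a set of roots $\Psi$ that is stable under inversion. Since $\ell>3$, the bracket of the root spaces for $\alpha$ and $\beta$ is the root space for $\alpha\beta$ whenever $\alpha\beta$ is a root. So $\alpha,\beta\in\Psi$ implies $\alpha\beta\in\Psi$ in that case.

It follows that the relation ``$i=j$ or $\varepsilon_i/\varepsilon_j\in\Psi$'' is an equivalence relation on $\{1,\dots,2g\}$. The weight lines in one equivalence class span an $H^\circ$-stable subspace, so there is only one class. Thus $\Psi$ contains every root and $H=\GSp_{2g}$. Now $\mathfrak s$ is a nonzero ideal of the simple Lie algebra $\mathfrak{sp}_{2g}$, whence $S_\Gamma=\Sp_{2g}$. Nori's theorem gives $\Gamma^+=\Sp_{2g}(\ff_\ell)^+=\Sp_{2g}(\ff_\ell)$.
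\end{proof}

\subsection{The imprimitive case}
Let $\mathcal K$ be the set of number fields of degree between $2$ and $g$ that are unramified at all good primes.

\begin{prop}\label{P:imprimitive}\hfill
\begin{enumerate}[\upshape (1)]
\item If $\ell\nmid M_1$ and $\oAl$ is irreducible and imprimitive, then $\oAl$ is induced from $G_K$ for some $K\in\mathcal K$.
\item For each $K\in\mathcal K$ there is a good prime $p\le B^c$ with $a_p\ne0$ such that every $\ell$ for which $\oAl$ is induced from $G_K$ divides $pa_p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\oAl=V_1\oplus\dots\oplus V_k$, with $k\ge2$ summands permuted transitively by $G_\qq$. Suppose first that they are lines, and let $\gamma=\rho_{A,\ell}(\Frob_{p_1})$. The element $\gamma^m$ stabilizes each line and has distinct eigenvalues, so the lines are the eigenlines of $\gamma$. Each of them therefore pairs nontrivially with exactly one other. These pairs span $g$ planes permuted by $G_\qq$, and we use the planes in place of the lines.

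We may thus assume that $2\le k\le g$. The stabilizer of $V_1$ is $G_K$ for a field $K$ of degree $k$, and $\oAl$ is induced from $G_K$. The field $K$ is unramified outside $\ell N$. If $\ell$ is good, it is unramified at $\ell$ by Lemma~\ref{L:inertia}(2).

(2) Let $k=[K:\qq]$, and let $\pi$ be the permutation representation on $G_\qq/G_K$ with coefficients in $\qq_2$. Consider
\[
\Phi(\sigma)=\tr\rho_{A,2^\infty}(\sigma)\cdot\prod_{j=1}^k\bigl(\tr\pi(\sigma)-j\bigr).
\]
A transitive permutation group of degree $k\ge2$ has an element without fixed points, so $\tr\pi(\sigma_0)=0$ for some $\sigma_0$. Since $\GSp_{2g}$ is connected, the coset $\sigma_0\ker\pi$ has Zariski dense image under $\rho_{A,2^\infty}$. Hence $\Phi$ is not identically zero.

Lemma~\ref{L:cheb}, applied to $\rho_{A,2^\infty}\oplus\pi$, gives a good prime $p\le B^c$ such that $a_p\ne0$ and $\Frob_p$ fixes no element of $G_\qq/G_K$. Then $\Frob_p$ has trace zero on every representation induced from $G_K$. So $\ell=p$ or $\ell\mid a_p$.
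\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:allg}]
Let $\ell\nmid M_1$ be nonsurjective and not endoscopic. By Proposition~\ref{P:reducible}, $\oAl$ is irreducible. Since $\cyc_\ell$ is surjective, the image of $\rho_{A,\ell}$ does not contain $\Sp_{2g}(\ff_\ell)$. So $\oAl$ is imprimitive by Proposition~\ref{P:primitive}. By Proposition~\ref{P:imprimitive}, $\ell$ divides one of at most $|\mathcal K|$ positive integers $p|a_p|\le2gp^{3/2}\le B^c$. The primes dividing $M_1$ are also at most $B^c$.
\end{proof}

\begin{cor}\label{C:product}
The product of the nonsurjective primes that are not endoscopic is at most $B^{c\,\tau(N)}$ if $g=2$, and at most $B^{cN^{2/3}}$ if $g=3$.
\end{cor}

\begin{proof}
The preceding proof bounds the product by $B^{c(1+|\mathcal K|)}$. Let $\omega$ be the number of primes dividing $N$. There are at most $2^{\omega+1}\le2\tau(N)$ quadratic fields in $\mathcal K$, which settles the case $g=2$.

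The Galois closure of a cubic field in $\mathcal K$ is a cyclic cubic extension, unramified outside $N$, of $\qq$ or of one of these quadratic fields. Such a base field has class number $\ll N^{1/2}\log2N$ and at most $2\omega$ places above $N$, and its local unit groups have bounded $3$-rank. By class field theory it has $\ll c^{\omega}N^{1/2}\log2N$ such extensions. Hence $|\mathcal K|\ll N^{2/3}$ when $g=3$.
\end{proof}

\section{Endoscopic primes}\label{S:endo}

\subsection{Reduction to newforms}
Say that $\ell$ is \defi{attached} to $f\in\cF_d$ if, for some prime $\lambda\mid\ell$ of $\overline\qq$, the residual representation $\overline\rho_{f,\lambda}$ is a subrepresentation of $\oAl$. In that case, for $p\nmid d\ell$, the polynomial $t^2-a_p(f)t+p$ divides $P_p(t)$ modulo $\lambda$. Evaluating at a root gives
\begin{equation}\label{E:cong}
p\,Q_p(a_p(f))\equiv0\pmod\lambda\qquad\text{for every prime }p\nmid d.
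\end{equation}
Note that $p$ may divide $N$ here.

For good $\ell$ the following reduction is that of \cite{Dieulefait} and \cite[\S3.1.4]{BBK} when $g=2$, and of \cite[\S3]{ALS} when $g=3$.

\begin{lem}\label{L:modular}
Let $\ell\ge5$ be endoscopic.
\begin{enumerate}[\upshape (1)]
\item If $g=2$, and $\ell$ is good or $\ell>\delta(N)$, then $\ell$ is attached to a newform whose level $d$ divides $N$ and satisfies $d\le\delta(N)$.
\item If $g=3$ and $\ell$ is good, then $\ell$ is attached to a newform whose level divides $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The irreducible summands of $\oAl$ are nondegenerate, so they have even dimension. As $g\le3$, one of them has dimension $2$. Any such summand $X$ has determinant $\cyc_\ell$ and is therefore odd. Suppose that $X$ is finite at $\ell$, which is automatic for good $\ell$. Then it has Serre weight $2$ \cite[Proposition 4]{Serre87} and trivial character. By the theorem of Khare and Wintenberger \cite{KW}, with Carayol's lemma on the character \cite{Carayol}, it arises from a form in $\cF_d$ with $d$ dividing the prime-to-$\ell$ conductor $N(X)$. The product of the prime-to-$\ell$ conductors of all the summands divides $N$. This proves (2).

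Let $g=2$ and write $\oAl=X\oplus Y$. If $\ell$ is good, label the summands so that $N(X)\le N(Y)$. Then $N(X)\le\delta(N)$.

If instead $\ell\mid N$ and $\ell>\delta(N)$, then $\ell>\sqrt N$. So $\ell$ divides $N$ exactly once and $N/\ell\le\delta(N)$. Thus $A$ is semistable at $\ell$ with toric rank $1$, and $A[\ell]$ has a local submodule of dimension $3$ that extends to a finite flat group scheme over $\zz_\ell$. The corresponding hyperplane of $\oAl$ cannot contain both summands; say it does not contain $Y$. Then it surjects onto $X$, so $X$ is finite at $\ell$. Finally, $N(X)$ divides $N/\ell$.
\end{proof}

\subsection{An auxiliary prime for one newform}
To use \eqref{E:cong} we need a prime $p$ with $Q_p(a_p(f))\ne0$. Since $a_p(f)$ need not be rational, it is not enough to make $P_p$ irreducible.

\begin{prop}\label{P:oneform}
Let $f\in\cF_d$, and let $r$ be a positive integer with $d\mid r\mid N$. There is a prime $p$ with $Q_p(a_p(f))\ne0$ such that either
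\begin{enumerate}[\upshape (a)]
\item $p\nmid r$ and $p\le r^c$; or
\item $p$ is good, $p\le B^c$, and $a_p(f)$ has degree at most $g$ over $\qq$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c_1\ge6$ be a constant to be chosen, and suppose that (a) fails for this exponent. Then
\begin{equation}\label{E:smalldeg}
[\qq(a_p(f)):\qq]\le g\qquad\text{for all primes }p\le r^{c_1}\text{ with }p\nmid r.
\end{equation}
Let $K_f$ be the coefficient field of $f$. Let $E\subset\overline\qq_2$ be the compositum of the finitely many extensions of $\qq_2$ of degree at most $g$.

\emph{Step 1: every embedding $\iota\colon K_f\to\overline\qq_2$ has image in $E$.}
Let $\sigma\in\Gal(\overline\qq_2/E)$. Under a fixed isomorphism $\overline\qq_2\simeq\mathbb C$, the embeddings $\iota$ and $\sigma\iota$ give two forms in $\cF_d$. By \eqref{E:smalldeg} and the Hecke relations, their $n$th coefficients agree for all $n\le r^{c_1}$ prime to $r$. Deleting the terms whose index is not prime to $r$ gives two forms on $\Gamma_0(r^3)$, a group of index at most $r^6$. By the valence formula these two forms are equal. By strong multiplicity one, $\sigma\iota=\iota$.

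Each $\iota$ therefore gives a representation $\rho_\iota\colon G_\qq\to\GL_2(E)$, unramified outside $2d$, with $\tr\rho_\iota(\Frob_p)=\iota(a_p(f))$ for $p\nmid2d$.

\emph{Step 2: $a_p(f)$ has degree at most $g$ for every $p\nmid2d$.}
Given embeddings $\iota_0,\dots,\iota_g$, consider the class function
\[
\prod_{i<j}\bigl(\tr\rho_{\iota_i}-\tr\rho_{\iota_j}\bigr).
\]
By \eqref{E:smalldeg} it vanishes at $\Frob_p$ for all $p\le r^{c_1}$ with $p\nmid2r$. The field $E$ depends only on $g$, and $r\ge11$. So if $c_1$ is large enough in terms of $g$, the unconditional part of Lemma~\ref{L:cheb} shows that this function vanishes identically. Hence no $a_p(f)$ with $p\nmid2d$ has $g+1$ distinct conjugates.

\emph{Step 3: finding $p$.}
Fix one embedding $\iota$, put $\rho=\rho_{A,2^\infty}\oplus\rho_\iota$, and let $H\subseteq\GSp_{2g}\times\GL_2$ be the Zariski closure of its image. The first projection of $H$ is surjective. Hence $H\cap(\GSp_{2g}\times1)$ is a normal subgroup of $\GSp_{2g}$ of dimension at least $\dim\GSp_{2g}-4\ge7$. It is not central, so it contains $\Sp_{2g}$. In particular $(-1,1)\in H$.

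The polynomial function $(s,s')\mapsto Q_s(\tr s')$ takes the value $4^g$ at $(-1,1)$, because $Q_{-1}(x)=(x+2)^g$. So it does not vanish identically on the image of $\rho$. Lemma~\ref{L:cheb} gives $p\nmid2N$ with $p\le B^c$ and $Q_p(a_p(f))\ne0$. By Step 2, this prime satisfies (b).
\end{proof}

\subsection{All newforms of a given level}
Put $\kappa=\frac16\log(1+\sqrt2)=0.1468\ldots$, and note that $\kappa<\frac14\log2=0.1732\ldots$.

\begin{prop}\label{P:level}
Let $d\ge11$ divide $N$. There are positive integers $U_d$ and $W_{d,1},\dots,W_{d,k}$ with
\[
\log U_d\le\kappa gd+O\Bigl(\frac{d\log d}{\Lambda(d)^2}\Bigr),\qquad W_{d,j}\le B^c,\qquad k\ll\frac{d}{\Lambda(d)^2},
\]
such that every prime attached to a form in $\cF_d$ divides one of them. In particular $U_d\ll2^{gd/4}$.
\end{prop}

\begin{proof}
Let $q<q'\ll\log d$ be as in Lemma~\ref{L:mult}. We split $\cF_d$ into three Galois-stable sets.

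\emph{Forms with $Q_q(a_q(f))\ne0$.}
The number $q\prod|Q_q(a_q(f))|$, with the product taken over these forms, is a positive integer. By \eqref{E:cong} it is divisible by every prime attached to one of them. By \eqref{E:Qsize} and Lemma~\ref{L:mult}, its logarithm is at most
\[
\frac g6\,\varphi(d)\log(1+\sqrt q)+O(d^{3/4}\log\log d).
\]
We claim that $\varphi(d)\log(1+\sqrt q)\le d\log(1+\sqrt2)$, so that the main term is at most $\kappa gd$. This is clear for $q=2$. For $q=3$ it follows from $\varphi(d)\le d/2$. For $q\ge5$ we have $1+\sqrt q\le q^{3/4}$, while every prime below $q$ divides $d$, so that
\[
\frac d{\varphi(d)}\ge\prod_{p<q}\Bigl(1-\frac1p\Bigr)^{-1}\ge\sum_{n<q}\frac1n\ge\log q.
\]
The claim follows because $3/4<\log(1+\sqrt2)$.

\emph{Forms with $Q_q(a_q(f))=0$ and $Q_{q'}(a_{q'}(f))\ne0$.}
Since $Q_q$ has at most $g$ roots, Lemma~\ref{L:mult} shows that there are $\ll d/\Lambda(d)$ of these. The primes attached to them divide the positive integer $q'\prod|Q_{q'}(a_{q'}(f))|$. Its logarithm is
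\[
\ll\frac{d\log\log d}{\Lambda(d)}=\frac{d\log d}{\Lambda(d)^2}.
\]

\emph{The remaining forms.}
By Lemma~\ref{L:mult} there are $\ll d/\Lambda(d)^2$ of these. For each Galois orbit $\mathcal O$ among them, choose $p$ by Proposition~\ref{P:oneform} with $r=d$.

In case (a), the primes attached to forms in $\mathcal O$ divide the positive integer $p\prod_{f\in\mathcal O}|Q_p(a_p(f))|$, whose logarithm is $\ll|\mathcal O|\log d$. These logarithms add up to $O(d\log d/\Lambda(d)^2)$. Let $U_d$ be the product of these integers and the two integers found above.

In case (b), the primes attached to forms in $\mathcal O$ divide $p$ times the norm of $Q_p(a_p(f))$ from $\qq(a_p(f))$ to $\qq$. This is a nonzero integer of absolute value at most $p(1+\sqrt p)^{2g^2}\le B^c$. Let the $W_{d,j}$ be these absolute values.

The last assertion holds because $\log d/\Lambda(d)^2\to0$ and $\kappa<\frac14\log2$.
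\end{proof}

\section{Bounds on Serre's open image theorem}\label{S:bounds}

\subsection{Bounds in terms of the conductor}

\begin{proof}[Proof of Theorem~\ref{T:delta}]
Let $\ell$ be nonsurjective. We may assume that $\ell\ge5$ and $\ell>\delta(N)$. If $\ell$ is not endoscopic, then $\ell\le B^c$ by Theorem~\ref{T:allg}. Otherwise Lemma~\ref{L:modular} attaches $\ell$ to a newform of level $d\mid N$ with $11\le d\le\delta(N)$. Proposition~\ref{P:level} then gives $\ell\ll\max\{B^c,2^{d/2}\}$.

If $N$ is prime, then $\delta(N)=1$, so by Lemma~\ref{L:modular} no prime $\ell\ge5$ is endoscopic. By Corollary~\ref{C:product} with $\tau(N)=2$, the product of the nonsurjective primes is at most $6B^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We take $B=2N$. For $g=2$, the bound on each prime follows from Theorem~\ref{T:delta}. For $g=3$, a nonsurjective prime either divides $6N$, or is covered by Theorem~\ref{T:allg}, or is attached to a newform of level $d\mid N$. Proposition~\ref{P:level} then gives $\ell\ll\max\{N^c,2^{3N/4}\}\ll2^{3N/4}$.

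Let $\Pi$ be the product of the nonsurjective primes. If $g=2$, then Corollary~\ref{C:product}, Lemma~\ref{L:modular} and Proposition~\ref{P:level} give
\[
\log\Pi\le O\bigl(\tau(N)\log2N\bigr)+\sum_{\substack{d\mid N\\11\le d\le\sqrt N}}\Bigl(2\kappa d+O\Bigl(\frac{d\log N}{\Lambda(d)^2}\Bigr)\Bigr).
\]
In this range $d/\Lambda(d)^2\ll\sqrt N/\Lambda(N)^2$. Hence
\[
\log\Pi\le\bigl(2\kappa+o(1)\bigr)\,\tau(N)\sqrt N,
\]
where the term $o(1)$ is an effective function of $N$. Since $2\kappa<\frac12\log2$, this proves~(1).

If $g=3$, the same results give
\[
\log\Pi\ll N^{2/3}\log2N+\sum_{\substack{d\mid N\\d\ge11}}\Bigl(d+\frac{d\log N}{\Lambda(d)^2}\Bigr).
\]
The divisors $d\le\sqrt N$ contribute $\ll\tau(N)\sqrt N\log2N\ll N$. For $d>\sqrt N$ we have $\log N\ll\Lambda(d)^2$, so these divisors contribute $\ll\sum_{d\mid N}d\ll N\log\log3N$. This proves (2).
\end{proof}

\subsection{Finding a finite set containing all nonsurjective primes}
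Let $c_2$ be a constant such that, with $B=2N$, the auxiliary primes in Lemma~\ref{L:general}, Proposition~\ref{P:imprimitive} and Proposition~\ref{P:oneform} are all at most $(2N)^{c_2}$.

\begin{algo}\label{A:list}
Given $g\in\{2,3\}$, the conductor $N$, and the polynomials $P_p(t)$ for the good primes $p\le(2N)^{c_2}$, compute an integer $M$ as follows.
\begin{enumerate}[\upshape (1)]
\item Start with $M=\ell_0!\cdot N$.
\item For each good prime $p\le(2N)^{c_2}$:
\begin{enumerate}[\upshape (a)]
\item multiply $M$ by $p$;
\item compute from $P_p(t)$ the trace $a_p$ and the value of $F$ at $\Frob_p$, and multiply $M$ by each of these that is nonzero;
\item multiply $M$ by the lowest nonzero coefficient of the characteristic polynomial of $Q_p(T_p)$ on $S_2(\Gamma_0(N))$.
\end{enumerate}
\item Return $M$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{T:algo}]
By construction $M\ne0$. It is divisible by $M_1$ and by each integer $pa_p$ from Proposition~\ref{P:imprimitive}. So it is divisible by every nonsurjective prime that is not endoscopic, and also by every prime dividing $6N$.

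Any other nonsurjective prime $\ell$ is attached to a newform $f$ of level dividing $N$, by Lemma~\ref{L:modular}. Proposition~\ref{P:oneform} with $r=N$ gives a good prime $p\le(2N)^{c_2}$ with $Q_p(a_p(f))\ne0$. Up to sign, the coefficient in step (2c) is the product of the nonzero eigenvalues of $Q_p(T_p)$. These are algebraic integers, and $Q_p(a_p(f))$ is one of them. So $\ell\mid M$ by \eqref{E:cong}.

Finally, the characteristic polynomial of $T_p$, and hence that of $Q_p(T_p)$, can be computed by modular symbols in time polynomial in $N$ and $p$ \cite{Stein}. The other steps are arithmetic on polynomially many integers of polynomial length.
\end{proof}

\begin{rem}
The exponents coming from Lemma~\ref{L:cheb} are very large, so Algorithm~\ref{A:list} is of theoretical interest only. For a given genus $2$ curve, the algorithms of \cite{BBK} remain the practical choice.
\end{rem}

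\end{document}
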